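\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\parskip=\medskipamount

\begin{document}
\title{Second bounded cohomology and dynamics on compact boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be an arbitrary countable group. We show that every nonzero
class in $H_b^2(\Gamma,E)$, where $E$ is a separable dual Banach module,
comes from a minimal strongly proximal action of $\Gamma$ on a compact
metrizable space. Every non-degenerate random walk has a unique stationary
measure on this space, and the class is given by a cocycle which is
continuous on a set of triples of full measure for all of them. The action
has generic north-south dynamics. If $E$ is mixing, then it is proper on a
non-empty open set of triples. As an application, every nonzero integral
class with coefficients in a permutation representation without finite
orbits restricts to a class of the same norm on a non-abelian free subgroup.
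\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a countable group. A \emph{separable dual module} is a
separable real Banach space $E$ with a predual $E_*$, on which $\Gamma$ acts
by the adjoints of linear isometries of $E_*$. Examples are $\mathbb R$,
the spaces $\ell^p(\Gamma)$ for $1\leq p<\infty$, and all separable unitary
representations. The module is \emph{mixing} if for every $v\in E$ we have
$gv\to0$ in the weak$^*$ topology as $g\to\infty$. The space
$H_b^2(\Gamma,E)$ consists of the bounded equivariant cocycles
$\Gamma^3\to E$ modulo the coboundaries of bounded equivariant maps
$\Gamma^2\to E$. The norm of a class is the infimum of the supremum norms
of its representatives.

The standard nonzero classes are read off from a boundary. This is the case
for the Euler class of an action on the circle, for the Maslov class, and
for the classes of groups acting on hyperbolic spaces. Hamenst\"adt
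\cite{H} turned this into a general method. From an action with north-south
dynamics and suitable contraction properties which is metrically proper on
triples, she constructs infinitely many independent classes with
coefficients in $\mathbb R$ and in $\ell^p(\Gamma)$. Her theorem covers the
groups now called acylindrically hyperbolic \cite{O}; see
\cite{BF,HO,BBF} for other constructions. Monod and Shalom \cite{MS}
take non-vanishing as an axiom. Their class $\mathcal C$ consists of the
countable groups with $H_b^2(\Gamma,\pi)\neq0$ for some mixing unitary
representation $\pi$, and it is closed under measure equivalence.

This raises the converse question: does a nonzero class force the dynamics
from which the examples are built? For a general group, the known answer is
measure theoretic. By Burger--Monod \cite{BM} and Kaimanovich \cite{K},
a class is the same thing as a measurable cocycle on a Poisson boundary.
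For real coefficients, \cite{H2} gives a description by measurable cross
ratios. Topological statements are available for special classes, as in
Ghys' characterization of the Euler classes of circle actions \cite{G}, and
for semisimple Lie groups (see \cite{BS}).

We show that the measurable cocycle is always continuous almost everywhere
on a suitable compact model, and that this model has the basic dynamical
properties of a flag variety. Call a probability measure $\mu$ on $\Gamma$
\emph{generating} if its support generates $\Gamma$ as a semigroup. No
moment or entropy condition is imposed. A probability measure $\lambda$ on a
compact $\Gamma$-space is \emph{stationary} if $\mu*\lambda=\lambda$ for
some generating $\mu$. It defines a \emph{$\mu$-boundary} if its translates
along almost every path of the $\mu$-random walk converge to a Dirac mass.

\bigskip

{\bf Theorem A:} {\it Let $\Gamma$ be a countable group, let $E$ be a
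separable dual module and let $0\neq\alpha\in H_b^2(\Gamma,E)$. There are a
compact metrizable $\Gamma$-space $X$, a dense $G_\delta$-set
$T\subset X^3$ of triples of distinct points, invariant under $\Gamma$ and
under permutations, and a norm continuous, alternating, equivariant cocycle
$c_X:T\to E$ with the following properties.
\begin{enumerate}
\item The action on $X$ is minimal and strongly proximal. For every
generating measure $\mu$ there is exactly one $\mu$-stationary measure on
$X$, and it defines a $\mu$-boundary.
\item The set $T$ has full measure for every product of three stationary
measures.
\item We have $\sup_T\Vert c_X\Vert=\Vert\alpha\Vert$, and for every
stationary measure $\lambda$ the class $\alpha$ is represented by
\[(g_0,g_1,g_2)\mapsto\int c_X\,d(g_0\lambda\times g_1\lambda\times g_2\lambda).\]
\end{enumerate}}

\bigskip

The cocycle identity is understood to hold for all quadruples whose four
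faces lie in $T$. To our knowledge the theorem is new even when $\alpha$ is
the class of a real quasi-morphism.

The next result recovers generic forms of two hypotheses of
Hamenst\"adt's criterion, namely north-south dynamics and properness on
triples.

\bigskip

{\bf Theorem B:} {\it The space $X$ in Theorem A can be chosen so that the
following holds as well.
\begin{enumerate}
\item There is an invariant $G_\delta$-set $\Omega\subset X^2$ such that
for every $y\in X$ and every stationary measure $\lambda$ we have
$(x,y)\in\Omega$ for $\lambda$-almost all $x$. For any $a_+,a_-\in X$ there
is a sequence $(g_n)\subset\Gamma$ such that for every convergent sequence
$y_n\to y$ in $X$,
\[g_ny_n\to a_+\ \text{ if }(a_-,y)\in\Omega,\qquad
g_n^{-1}y_n\to a_-\ \text{ if }(a_+,y)\in\Omega.\]
\item If $E$ is mixing, then $\Gamma$ acts properly on an open invariant
subset of $X^3$ which contains the non-empty set $\{c_X\neq0\}$.
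\end{enumerate}}

\bigskip

Part (2) applies to every group in $\mathcal C$, and hence to every countable
group which is measure equivalent to an acylindrically hyperbolic group.
We do not obtain properness on all triples of distinct points, and we do
not construct an action on a hyperbolic space. The example to keep in mind
for part (1) is ${\rm Sp}(2n,\mathbb Z)$ acting on the Lagrangian
Grassmannian, where transversality plays the role of $\Omega$.

For classes with integer values the approximate estimates in our proof become
exact, and this produces free subgroups.

\bigskip

{\bf Theorem C:} {\it Let $\Gamma$ act on a countable set $S$ without
finite orbits. Assume that $0\neq\alpha\in H_b^2(\Gamma,\ell^2(S))$ is
represented by a bounded cocycle whose values are integer valued functions
on $S$. Then $\Vert\alpha\Vert^2$ is an integer, and $\Gamma$ contains a
free subgroup $F$ of rank three with
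$\Vert\alpha\vert_F\Vert=\Vert\alpha\Vert$.}

\bigskip

Such classes arise from actions on trees \cite{MS} and on finite dimensional
${\rm CAT}(0)$ cube complexes \cite{CFI}, where free subgroups are found by
geometric arguments. Theorem C shows that the class alone suffices.

Groups in $\mathcal C$ with trivial amenable radical are $C^*$-simple
\cite{BKKO}. By Hartman and Kalantar \cite{HK}, $C^*$-simplicity means that
the canonical trace is the only $\mu$-stationary state on $C_r^*(\Gamma)$
for \emph{some} $\mu$. Combining their method with Theorems A and B gives
this for \emph{every} generating $\mu$.

\bigskip

{\bf Corollary D:} {\it Let $\Gamma\in\mathcal C$ and assume that all
nontrivial conjugacy classes of $\Gamma$ are infinite. There is a compact
metrizable $\Gamma$-space which, for every generating measure $\mu$, is a
uniquely stationary and essentially free $\mu$-boundary. For every such
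$\mu$, the canonical trace is the only state on $C^*_r(\Gamma)$ which is
$\mu$-stationary for the action by conjugation.}

\bigskip

In Section 2 we attach to $\alpha$ a compact convex $\Gamma$-space $Q$.
Section 3 contains the main step: there are pairs of open half-spaces in $Q$
across which the cross ratio of the cocycle is uniformly small. The reason
is that two values of the cocycle which almost maximize a suitable linear
functional are close to each other. The principle that extremal values of a
bounded cocycle impose rigidity is familiar from maximal representations
\cite{BIW} and from \cite{C}; here it is applied to an arbitrary class.
Theorems A and B are proved in Section 4, and Theorem C and Corollary D in
Section 5.

\section{The convex set of a bounded cohomology class}

We first list the facts from boundary theory which we use. Let $\mu$ be a
generating measure, let $w_n=h_1\cdots h_n$ be the $\mu$-random walk, and let
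$w_\infty$ be its limit in the Poisson boundary $(B_\mu,\nu_\mu)$. The measure
$\nu_\mu$ is quasi-invariant, as is every stationary measure.

\begin{enumerate}
\item[(P1)] The point $w_n^{-1}w_\infty$ has law $\nu_\mu$ and is independent
of $w_n$. For measurable $A\subset B_\mu$ we have
$w_n\nu_\mu(A)\to1_A(w_\infty)$ almost surely. In particular, the action is
ergodic, and $\sup_g\nu_\mu(gA)=1$ if $\nu_\mu(A)>0$.
\item[(P2)] Let $\Gamma$ act by affine homeomorphisms on a non-empty
metrizable compact convex set $C$. There is a point $q\in C$ with
$\sum_g\mu(g)gq=q$. For each such point there is a measurable equivariant
map $\psi:B_\mu\to C$ with $w_nq\to\psi(w_\infty)$ almost surely and
$q=\int\psi\,d\nu_\mu$.
\item[(P3)] Let $\mu$ be symmetric and let $E$ be a separable dual module.
Integration against $g_0\nu_\mu\times g_1\nu_\mu\times g_2\nu_\mu$ is an
isometric isomorphism from the space of alternating equivariant cocycles in
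$L^\infty(B_\mu^3,E)$ onto $H_b^2(\Gamma,E)$.
\end{enumerate}

For (P1) and (P2) see \cite{F}, and for (P3) see \cite{BM,K,M}.

We now fix a symmetric generating measure $\mu_0$ with Poisson boundary
$(B,\nu)$, and a class $\alpha\neq0$, scaled so that $\Vert\alpha\Vert=1$.
Let $c:B^3\to E$ be its cocycle. We choose a Borel version which is
equivariant, alternating and of norm at most one everywhere. A \emph{box}
in $B^k$ is a product of sets of positive measure. By martingale
convergence, if the averages of $u\in L^\infty(B^k,E)$ over all boxes inside
a given box lie in a closed convex set, then so do almost all values of $u$
on that box.

The following lemma is a variant of one used by Bader and Furman \cite{BaF}.
For $Z\subset B^2$ write $Z_\xi=\{\eta\mid(\xi,\eta)\in Z\}$.

\bigskip

{\bf Lemma 2.1:} {\it If $\nu^2(Z)>0$, then
$\sup_{g\in\Gamma}\nu((gZ)_\xi)=1$ for almost every $\xi\in B$.}

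{\it Proof:} We have
$\nu((w_nZ)_{w_\infty})=w_n^{-1}\nu(Z_{w_n^{-1}w_\infty})$. By (P1) and the
symmetry of $\mu_0$, this variable has the same law as $w_n\nu(Z_\zeta)$,
where $\zeta$ has law $\nu$ and is independent of the walk. The latter
converges almost surely to $1_Z(\zeta,w_\infty)$. Hence for every $\delta>0$
the supremum exceeds $1-\delta$ on a set of measure at least $\nu^2(Z)$. So
the set where it equals one has positive measure. This set is invariant
because $\nu$ is quasi-invariant, and therefore it is conull. \qed

\bigskip

Let $P$ be the set of probability measures on $B$ which are absolutely
continuous with respect to $\nu$. Integration extends $c$ to an alternating
equivariant cocycle on $P^3$. Its \emph{cross ratio} is
\[[x,x';y,y']=c(x,y,y')-c(x',y,y').\]
For every $\theta\in P$ the cocycle identity gives
\begin{align}
[x,x';y,y']&=c(x,x',y')-c(x,x',y)=-[y,y';x,x'],\label{swap}\\
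[x,x';y,y']&=c(x,y,\theta)-c(x,y',\theta)-c(x',y,\theta)+c(x',y',\theta).
\label{four}
\end{align}

Equip $L^\infty(B^2,E)=L^1(B^2,E_*)^*$ with the weak$^*$ topology and with the
action $(g\omega)(\theta,\theta')=g\,\omega(g^{-1}\theta,g^{-1}\theta')$.
Define equivariant maps from $B$ and $P$ to its unit ball by
\[b(\xi)=c(\xi,\cdot,\cdot),\qquad\beta(x)=\int b\,dx.\]
Put $\lambda_0=b_*\nu$, let $X$ be the support of $\lambda_0$, and let $Q$ be
the closed convex hull of $X$. Then $Q$ is compact and metrizable, $\Gamma$
acts on it by affine homeomorphisms, and $\beta(P)$ is dense in $Q$. We also
use the distance
\[d(\omega,\omega')=\int\Vert\omega-\omega'\Vert\,d\nu^2\leq2
\qquad(\omega,\omega'\in Q).\]
If $d(\omega_n,\omega_n')\to0$, then $\omega_n-\omega_n'\to0$ in the weak$^*$
topology. Topological terms for $Q$ always refer to the weak$^*$ topology.
A \emph{slice} of $Q$ is a non-empty set $\{f>t\}$, where
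$f:Q\to\mathbb R$ is continuous and affine. If $U$ is a slice and $x\in P$
is concentrated on $b^{-1}(U)$, then $\beta(x)\in U$.

\bigskip

{\bf Lemma 2.2:} {\it For every slice $U$, finitely many translates of $U$
cover $Q$.}

{\it Proof:} By compactness it suffices to show that the closed convex
invariant set $C=Q-\bigcup_ggU$ is empty. Otherwise (P2) gives an equivariant
map $\psi:B\to C$. Every $\omega\in Q$ is antisymmetric and satisfies
\[\omega(\theta,\theta')+\omega(\theta',\theta'')+\omega(\theta'',\theta)
=c(\theta,\theta',\theta''),\]
since these conditions are closed and hold on $\beta(P)$. View
$\Delta=\psi-b$ as an equivariant element of $L^\infty(B^3,E)$. Then
\[\Delta(\xi,\theta,\theta')=e(\xi,\theta)-e(\xi,\theta'),\quad\text{where }
e(\xi,\theta)=\int\Delta(\xi,\theta,\theta'')\,d\nu(\theta'').\]
Let $\epsilon>0$. As $E$ is separable, there is a set $Z\subset B^2$ of
positive measure such that $e(Z)$ has diameter at most $\epsilon$. By
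equivariance, for every $g$ we have
$\Vert\Delta(\xi,\theta,\theta')\Vert\leq\epsilon$ for almost all triples with
$\theta,\theta'\in(gZ)_\xi$. By Lemma 2.1 this inequality holds almost
everywhere. Thus $\psi=b$. It follows that $X\subset C$ and $C=Q$, which is
absurd. \qed

\section{Walls}

{\bf Definition:} An \emph{$\epsilon$-wall} is a pair $(U,V)$ of disjoint
slices of $Q$ such that $\Vert[x,x';y,y']\Vert\leq\epsilon$ for all
$x,x'\in\beta^{-1}(U)$ and $y,y'\in\beta^{-1}(V)$.

If $(U,V)$ is an $\epsilon$-wall, then so are its translates and, by
(\ref{swap}), the pair $(V,U)$. For the orientation cocycle on the circle the
cross ratio measures linking, and a wall corresponds to two disjoint arcs.
In this section we show that walls exist for every class. We need
functionals which are all large on triples with the same first two entries,
but whose average is small.

\bigskip

{\bf Lemma 3.1:} {\it Let $\phi\in E_*$ and $t\in\mathbb R$ be such that
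$\langle\phi,c\rangle>t$ on a set of positive measure, and let $\delta>0$.
There are $x_0,y_0,\theta_1,\dots,\theta_k\in P$, functionals
$\phi_i\in\pm\Gamma\phi$ and weights $t_i>0$ with $\sum t_i=1$ such that
\[\langle\phi_i,c(x_0,y_0,\theta_i)\rangle>t\quad(1\leq i\leq k),\qquad
\Bigl\Vert\sum t_i\phi_i\Bigr\Vert<\delta.\]}

{\it Proof:} For $\xi,\eta\in B$ let $\Phi(\xi,\eta)$ be the set of all
$\chi\in\pm\Gamma\phi$ such that $\langle\chi,c(\xi,\eta,\cdot)\rangle>t$ on a
set of positive measure. These sets depend measurably on $(\xi,\eta)$ and
are non-empty on a set of positive measure. Moreover,
\begin{equation}\label{sym}
\Phi(g\xi,g\eta)=g\Phi(\xi,\eta),\qquad\Phi(\eta,\xi)=-\Phi(\xi,\eta).
\end{equation}

{\sl Step 1:} We claim that for a set of pairs of positive measure, the
convex hull of $\Phi(\xi,\eta)$ contains an element of norm less than
$\delta$.

Assume the contrary. For $v\in E$ and $r>0$ put
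\[Z(v,r)=\{(\xi,\eta)\mid\langle\chi,v\rangle\geq r
\text{ for all }\chi\in\Phi(\xi,\eta)\}.\]
Then $gZ(v,r)=Z(gv,r)$, and for a fixed pair the condition on $v$ is weak$^*$
closed. By the Hahn--Banach theorem, almost every pair lies in $Z(v,\delta)$
for some $v$. Since $\pm\Gamma\phi$ is bounded and $E$ is separable, there is
a single $v_0$ such that $Z(v_0,\delta/2)$ has positive measure.

By Lemma 2.1, for almost every $\xi$ there are $g_n\in\Gamma$ with
$\nu(Z(g_nv_0,\delta/2)_\xi)>1-2^{-n}$. If $v$ is a weak$^*$ accumulation point
of $(g_nv_0)$, then $Z(v,\delta/2)_\xi$ is conull by the Borel--Cantelli lemma.
Using separability again, we find a single $v_1$ such that
\[A=\{\xi\mid Z(v_1,\delta/4)_\xi\text{ is conull}\}\]
has positive measure. By (P1) there are $g_n\in\Gamma$ with
$\nu(g_nA)>1-2^{-n}$. Let $v_2$ be a weak$^*$ accumulation point of $(g_nv_1)$.
As before, $Z(v_2,\delta/4)$ is conull. But by (\ref{sym}) this set cannot
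contain both $(\xi,\eta)$ and $(\eta,\xi)$ when
$\Phi(\xi,\eta)\neq\emptyset$. This proves the claim.

{\sl Step 2:} There are only countably many rational convex combinations of
elements of $\pm\Gamma\phi$. Hence there are fixed $\phi_i,t_i$ with
$\Vert\sum t_i\phi_i\Vert<\delta$ and a set $Z$ of positive measure on which
all $\phi_i$ belong to $\Phi(\xi,\eta)$. The set $P\subset L^1(B)$ is separable.
After shrinking $Z$ we thus find fixed $\theta_i\in P$ and $t'>t$ such that
\[\int\langle\phi_i,c(\xi,\eta,\cdot)\rangle\,d\theta_i>t'
\qquad((\xi,\eta)\in Z,\ 1\leq i\leq k).\]
There are boxes $A_1\times A_2$ in which the relative measure of $Z$ is
arbitrarily close to one. For a suitable such box, the normalized
restrictions $x_0,y_0$ of $\nu$ to $A_1,A_2$ are as required. \qed

\bigskip

{\bf Proposition 3.2:} {\it For every $\epsilon>0$ there is an
$\epsilon$-wall.}

{\it Proof:} Let $K\subset E$ be the weak$^*$ closed convex hull of $c(P^3)$.
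It is weak$^*$ compact and $\Gamma$-invariant, and $K=-K\neq\{0\}$. A non-empty
bounded subset of a separable dual space has non-empty intersections of
arbitrarily small norm diameter with weak$^*$ open half-spaces \cite{NP}. So
there are $\phi\in E_*$ and $\tau\in(0,1)$ with
\begin{equation}\label{dent}
\max_{v\in K}\langle\phi,v\rangle=1,\qquad
{\rm diam}\{v\in K\mid\langle\phi,v\rangle>1-\tau\}\leq\epsilon/2.
\end{equation}
By the symmetries of $K$, every element of $\pm\Gamma\phi$ satisfies
(\ref{dent}).

Put $\delta=\tau/20$. By the first condition in (\ref{dent}) we can apply
Lemma 3.1 with $t=1-\delta$. For $x,y\in P$ and $\omega\in Q$ define
\[h(x,y)=\sum t_i\langle\phi_i,c(x,y,\theta_i)\rangle,\qquad
f(\omega)=\sum t_i\int\langle\phi_i,\omega\rangle\,d(\nu\times\theta_i).\]
The function $f$ is continuous and affine. By (\ref{swap}),
\[c(x,y,\theta_i)=c(x,\nu,\theta_i)-c(y,\nu,\theta_i)+c(x,y,\nu).\]
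The last term does not depend on $i$ and has norm at most one. Since
$\Vert\sum t_i\phi_i\Vert<\delta$, we get
\begin{equation}\label{almost}
\vert h(x,y)-f(\beta(x))+f(\beta(y))\vert\leq\delta.
\end{equation}
In particular $f(\beta(x_0))-f(\beta(y_0))>1-2\delta$. The slices
\[U=\{f>f(\beta(x_0))-\delta\},\qquad V=\{f<f(\beta(y_0))+\delta\}\]
are therefore disjoint. By (\ref{almost}) we have $h(x,y)>1-5\delta$ whenever
$\beta(x)\in U$ and $\beta(y)\in V$.

Now let $x_1,x_2\in\beta^{-1}(U)$ and $y_1,y_2\in\beta^{-1}(V)$. Then
\[\sum_it_i\sum_{j,l=1}^2
\bigl(1-\langle\phi_i,c(x_j,y_l,\theta_i)\rangle\bigr)<20\delta=\tau,\]
and all summands are non-negative. Hence there is one index $i$ such that
$\phi_i$ exceeds $1-\tau$ on all four vectors $c(x_j,y_l,\theta_i)$. By
(\ref{dent}), their mutual distances are at most $\epsilon/2$. Formula
(\ref{four}) with $\theta=\theta_i$ yields
$\Vert[x_1,x_2;y_1,y_2]\Vert\leq\epsilon$. \qed

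\bigskip

If one side of a wall has almost full measure, then the other side is small.

\bigskip

{\bf Lemma 3.3:} {\it Let $(U,V)$ be an $\epsilon$-wall and let
$\omega,\omega'\in U$. Then $\Vert\omega-\omega'\Vert\leq\epsilon$ almost
everywhere on $b^{-1}(V)^2$. In particular,
\[d(\omega,\omega')\leq\epsilon+4(1-\lambda_0(V)).\]}

{\it Proof:} Let $y,y'\in P$ be concentrated on $b^{-1}(V)$. If
$\omega=\beta(x)$ and $\omega'=\beta(x')$, then
$\int(\omega-\omega')\,d(y\times y')=[x,x';y,y']$ has norm at most $\epsilon$.
This bound extends to all $\omega,\omega'\in U$, because $\beta(P)\cap U$ is
dense in $U$ and the norm of $E$ is weak$^*$ lower semicontinuous. So all
averages of $\omega-\omega'$ over boxes in $b^{-1}(V)^2$ have norm at most
$\epsilon$, which gives the first assertion. The complement of $b^{-1}(V)^2$
has measure at most $2(1-\lambda_0(V))$, and this gives the second. \qed

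\section{Continuity and north-south dynamics}

{\bf Definition:} A point $x\in Q$ is \emph{separated} from a finite set
$Y\subset Q$ if for every $\epsilon>0$ there is an $\epsilon$-wall $(U,V)$ with
$x\in U$, $Y\subset V$ and $\lambda_0(V)>1-\epsilon$.

This is a $G_\delta$-condition on $x$ and the points of $Y$. It is invariant
under $\Gamma$ because $\lambda_0$ is quasi-invariant.

A point $x$ which is separated from the empty set is an extreme point of $Q$.
Indeed, by Lemma 3.3 it lies in slices of arbitrarily small $d$-diameter. If
$x=(q+q')/2$, then each of these slices contains $q$ or $q'$. Since
$d(x,q)=d(x,q')=d(q,q')/2$, we get $q=q'$.

\bigskip

{\bf Proposition 4.1:} {\it Let $\mu$ be any generating measure, let
$\psi:B_\mu\to Q$ be measurable and equivariant, and let $Y\subset Q$ be
finite. Then $\psi(\xi)$ is separated from $Y$ for almost every $\xi$.}

{\it Proof:} Fix $\epsilon\in(0,1)$ and an $\epsilon$-wall $(U,V)$. Write
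$V=\{f<s\}$, where $f$ is continuous and affine, $\min_Qf=0$ and $s>0$. Let
$Y=\{y_1,\dots,y_k\}$ and put
\[q=\frac{\beta(\nu)+y_1+\dots+y_k}{k+1},\qquad
V'=\Bigl\{f<\frac{\epsilon s}{k+1}\Bigr\}.\]
Suppose that $q\in gV'$. Since $f\geq0$, we have $f(g^{-1}y_j)<s$ for all $j$,
and
\[\int f(g^{-1}z)\,d\lambda_0(z)=f(g^{-1}\beta(\nu))<\epsilon s.\]
Hence $Y\subset gV$ and $\lambda_0(gV)>1-\epsilon$. It is thus enough to show
that the open set $O=\bigcup\{gU\mid q\in gV'\}$ has full measure for
$\lambda=\psi_*\nu_\mu$.

The measure $\lambda$ is quasi-invariant, so by Lemma 2.2 it is positive on
every translate of $U$. By the same lemma there is a finite set
$D\subset\Gamma$ with $Q=\bigcup_{u\in D}uV'$. Put
$p=\min_{u\in D}\lambda(uU)>0$. For every $h\in\Gamma$ there is $u\in D$ with
$q\in huV'$. Then $huU\subset O$, and so $h\lambda(O)\geq p$. By (P1), the
indicator function of $\psi^{-1}(O)$ is at least $p$ almost everywhere. Hence
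$\lambda(O)=1$. \qed

\bigskip

{\it Proof of Theorem A:} We use the space $X$ from Section 2.

{\sl Step 1: Stationary measures.} Let $\mu$ be generating. By Proposition 4.1,
every equivariant map $B_\mu\to Q$ takes almost all of its values in the
extreme points. Applying this to the midpoint of two such maps shows that
there is only one; call it $\psi$.

Let $\lambda$ be a $\mu$-stationary measure on $Q$. By (P2), applied to the
space of probability measures on $Q$, the measures $w_n\lambda$ converge to
$\lambda_{w_\infty}$ for an equivariant family $(\lambda_\xi)$ with average
$\lambda$. The barycenter of $\lambda_\xi$ must be the extreme point
$\psi(\xi)$, so $\lambda_\xi$ is the Dirac mass at this point. Thus
$\lambda=\psi_*\nu_\mu$ is the only $\mu$-stationary measure on $Q$, and it
defines a $\mu$-boundary.

Every non-empty closed invariant subset of $Q$ carries a $\mu$-stationary
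measure. In particular $\lambda$ is supported in $X$. Taking $\mu=\mu_0$, we
see that every such subset contains $X$, so $X$ is minimal. Finally, let $m$
be a probability measure on $X$. The orbit closure of its barycenter contains
$X$, and hence an extreme point $x\in X$ of $Q$. If the barycenters of $g_nm$
converge to $x$, then $g_nm\to\delta_x$. So the action is strongly proximal,
and (1) is proved.

{\sl Step 2: The cocycle.} Let $T\subset X^3$ be the set of triples in which
each point is separated from the other two. It is a $G_\delta$-set of triples
of distinct points with the required invariance. Part (2) follows from
Proposition 4.1, Step 1 and Fubini's theorem. As $\lambda_0$ has full support,
$T$ is dense.

Let $(x_1,x_2,x_3)\in T$ and $\epsilon>0$. Choose $\epsilon$-walls $(U_i,V_i)$
with $x_i\in U_i$ and $x_j\in V_i$ for $j\neq i$, and put
$N_i=U_i\cap\bigcap_{j\neq i}V_j$. Consider the values $c(p_1,p_2,p_3)$ with
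$p_i\in\beta^{-1}(N_i)$. Replacing one $p_i$ by another such measure changes
the value by a cross ratio across $(U_i,V_i)$. So these values form a set $R$
of diameter at most $3\epsilon$. It follows that the limit
\begin{equation}\label{limit}
c_X(x_1,x_2,x_3)=\lim_{\beta(p_i)\to x_i}c(p_1,p_2,p_3)
\end{equation}
exists in norm. On $T\cap(N_1\times N_2\times N_3)$ the function $c_X$ takes
values in the closure of $R$, so it is continuous. By (\ref{limit}) it is an
alternating equivariant cocycle of norm at most one.

Almost all values of $c$ on the box $\prod b^{-1}(N_i)$ lie in the closed
convex hull of $R$. Hence $c$ and $c_X\circ b^3$ differ there by at most
$3\epsilon$. For each $\epsilon$, countably many of the open sets
$N_1\times N_2\times N_3$ cover $T$. We conclude that
\begin{equation}\label{same}
c=c_X\circ b^3\quad\text{almost everywhere.}
\end{equation}
In particular $\sup_T\Vert c_X\Vert=1$, and (3) holds for $\lambda=\lambda_0$.

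{\sl Step 3: Other measures.} The set $\mathcal M$ of all stationary measures
on $X$ is invariant under $\Gamma$. By (2), integration of $c_X$ defines a
bounded equivariant cocycle $\mathcal M^3\to E$. The pull-backs of a bounded
equivariant cocycle under two orbit maps define the same bounded cohomology
class, by the usual prism homotopy. Thus (3) holds for every
$\lambda\in\mathcal M$. \qed

\bigskip

{\bf Lemma 4.2:} {\it For any $a_+,a_-\in X$ there is a sequence
$(g_n)\subset\Gamma$ with $g_n\lambda_0\to\delta_{a_+}$ and
$g_n^{-1}\lambda_0\to\delta_{a_-}$.}

{\it Proof:} Let $A_\pm\subset B$ be the preimages under $b$ of open
neighborhoods of $a_\pm$; they have positive measure. Consider the
$\mu_0$-random walk and put $w_n'=h_{2n}^{-1}\cdots h_{n+1}^{-1}$. By (P1) and
the symmetry of $\mu_0$, the differences
\[w_{2n}\nu(A_+)-w_n\nu(A_+),\qquad w_{2n}^{-1}\nu(A_-)-w_n'\nu(A_-)\]
tend to zero in probability. The variables $w_n,w_n'$ are independent. So for
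$\delta\in(0,1)$, the probability that both $w_{2n}\nu(A_+)$ and
$w_{2n}^{-1}\nu(A_-)$ exceed $1-\delta$ tends to $\nu(A_+)\nu(A_-)>0$. Now
shrink the neighborhoods and let $\delta\to0$. \qed

\bigskip

{\it Proof of Theorem B:} Let $\Omega$ be the set of $(x,y)\in X^2$ such that
$x$ is separated from $\{y\}$. It has the stated measure property by
Proposition 4.1. Given $a_\pm$, choose $(g_n)$ as in Lemma 4.2. Let $y_n\to y$
with $(a_-,y)\in\Omega$.

For $\epsilon\in(0,1)$ take an $\epsilon$-wall $(U,V)$ with $a_-\in U$,
$y\in V$ and $\lambda_0(V)>1-\epsilon$. Then $\lambda_0(g_nU)\to1$. By Lemma
3.3, applied to $(g_nV,g_nU)$, the $d$-diameter of $g_nV$ is at most
$\epsilon+o(1)$. We have $y_n\in V$ for large $n$. Moreover, $\beta(\nu)$ is a
convex combination of a point of $V$, with weight $\lambda_0(V)$, and a point
of $Q$. Therefore
\[\limsup_n d(g_ny_n,g_n\beta(\nu))\leq3\epsilon.\]
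The point $g_n\beta(\nu)$ is the barycenter of $g_n\lambda_0$ and converges to
$a_+$. As $\epsilon$ is arbitrary, $g_ny_n\to a_+$. The argument for $g_n^{-1}$
is the same, and (1) is proved.

For (2), call an open set $N\subset X^3$ \emph{small} if there is $v\neq0$ with
$\Vert c_X-v\Vert\leq\Vert v\Vert/8$ on $N\cap T$. The union $W$ of all small
sets is open and invariant, and it contains $\{c_X\neq0\}$. Let $N,N'$ be
small, with vectors $v,v'$. If $gN\cap N'\neq\emptyset$, then this open set
meets $T$. So $\Vert gv-v'\Vert\leq(\Vert v\Vert+\Vert v'\Vert)/8$, which
implies
\[\Vert gv-v'\Vert\leq\Vert v'\Vert/2.\]
If this held for infinitely many $g$, then mixing and the weak$^*$ lower
semicontinuity of the norm would give $v'=0$. Since a compact subset of $W$ is
covered by finitely many small sets, the action on $W$ is proper. \qed

\section{Applications}

We begin with Theorem C. The passage from a cocycle on the group to a cocycle
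on the Poisson boundary involves averaging. The next lemma shows that it
nevertheless preserves integrality.

\bigskip

{\bf Lemma 5.1:} {\it Under the assumptions of Theorem C, almost all values
of the cocycle $c:B^3\to\ell^2(S)$ which corresponds to $\alpha$ under {\rm (P3)}
are integer valued functions.}

{\it Proof:} There is a bounded equivariant map $\rho:\Gamma^2\to\ell^2(S)$
such that
\begin{equation}\label{integer}
c(g_0\nu,g_1\nu,g_2\nu)+\rho(g_1,g_2)-\rho(g_0,g_2)+\rho(g_0,g_1)
\end{equation}
is integer valued for all $g_0,g_1,g_2$. Fix $s\in S$. Let $w,w',w''$ be
independent $\mu_0$-random walks and put
$a(n,m)=\mathbb E\vert\rho(w_n,w_m')(s)\vert^2$. The pair
$(w_n^{-1},w_n^{-1}w'_m)$ has the same law as $(w_n,w_{n+m})$. By
equivariance,
\[\sum_{n=0}^Na(n,N-n)=\mathbb E\sum_{n=0}^N\vert\rho(1,w_N)(w_ns)\vert^2
\leq\Vert\rho\Vert_\infty^2\,\mathbb EL_N,\]
where $L_N$ is the largest multiplicity of a value in the sequence
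$(w_ns)_{n\leq N}$. If $\Gamma_s$ denotes the stabilizer of $s$, then counting
coincidences gives
\[\mathbb EL_N^2\leq\sum_{n,n'\leq N}\mu_0^{*\vert n-n'\vert}(\Gamma_s).\]
There is no nonzero invariant vector in $\ell^2(S)$. By the mean ergodic
theorem, the Ces\`aro averages of $\mu_0^{*k}(\Gamma_s)$ tend to zero. Hence
$\mathbb EL_N=o(N)$ and $\sum_{n,m\leq2N}a(n,m)=o(N^2)$.

We can thus choose $n,m,l\in[N,2N]$, depending on $N$, such that
$a(n,m)+a(n,l)+a(m,l)\to0$. Evaluate (\ref{integer}) at $s$, with
$(g_0,g_1,g_2)=(w_n,w_m',w_l'')$. The last three terms tend to zero in $L^2$.
The first term is the conditional expectation of
$c(w_\infty,w'_\infty,w''_\infty)(s)$ given the first $n,m,l$ steps of the
three walks, so it converges to this variable in $L^2$. The limit is therefore
an integer almost surely. \qed

\bigskip

{\it Proof of Theorem C:} By Lemma 5.1, the function $\Vert c\Vert^2$ is integer
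valued. So $\Vert\alpha\Vert^2$ is an integer, and
$\Vert c\Vert=\Vert\alpha\Vert$ on a set of positive measure. Rescale so that
$\Vert\alpha\Vert=1$. The values of $c$ then lie in a subgroup of $\ell^2(S)$
whose nonzero elements have norm at least $2r$, for some $r>0$.

{\sl Step 1: Exact walls.} Let $(U,V)$ be an $r$-wall. By Lemma 3.3 and
discreteness, the cross ratio vanishes almost everywhere on
$b^{-1}(U)^2\times b^{-1}(V)^2$. So $\lambda_0$-almost all points of $V$ have
the same restriction to $b^{-1}(U)^2$. This is a closed condition, hence it
holds for all points of $X\cap V$. Applying this to the translates of the
wall, we obtain
\begin{equation}\label{exact}
{\rm diam}_d\,g(X\cap V)\leq4(1-\lambda_0(gU))\qquad(g\in\Gamma).
\end{equation}

{\sl Step 2: Ping-pong.} Let $F$ be the free group on $s_1,s_2,s_3$, and let
$\Sigma=\{1,s_1^{\pm1},s_2^{\pm1},s_3^{\pm1}\}$. By Proposition 4.1 and
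(\ref{same}), there are seven points $a_s\in X$ $(s\in\Sigma)$, each separated
from the other six, with $\Vert c_X(a_{s_1},a_{s_2},a_{s_3})\Vert=1$. Choose
$r$-walls $(U_s,V_s)$ such that $U_s$ contains $a_s$ and $V_s$ contains the
other six points. The sets
\[N_s=X\cap U_s\cap\bigcap_{s'\neq s}V_{s'}\]
are pairwise disjoint neighborhoods of the points $a_s$ in $X$.

For $s\in\{s_1,s_2,s_3\}$ let $(g_n)$ be the sequence of Lemma 4.2 with
$a_+=a_s$ and $a_-=a_{s^{-1}}$. By (\ref{exact}), the $d$-diameter of
$g_n(X\cap V_{s^{-1}})$ tends to zero. This set contains $g_na_1$, which
converges to $a_s$ by the proof of Theorem B. The same reasoning applies to
$g_n^{-1}$. For large $n$ we therefore have
\[g_n(X\cap V_{s^{-1}})\subset N_s,\qquad
g_n^{-1}(X\cap V_s)\subset N_{s^{-1}}.\]
Map $s$ to such an element $g_n$. This defines a homomorphism $F\to\Gamma$.
By induction on the length, a nontrivial reduced word with first letter $s$
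maps $N_1$ into $N_s$. So the homomorphism is injective, and we identify $F$
with its image.

{\sl Step 3: The restricted class.} Let $s,s',s''\in\Sigma$ be distinct, and
let $p,p',p''\in P$ be concentrated on the preimages of
$N_s,N_{s'},N_{s''}$ under $b$. By Step 1, the value $c(p,p',p'')$ does not
depend on these measures. By (\ref{limit}) it equals
$c_X(a_s,a_{s'},a_{s''})$.

Choose $x\in P$ concentrated on $b^{-1}(N_1)$. The class $\alpha\vert_F$ is
represented by $\kappa(u,u',u'')=c(ux,u'x,u''x)$. Let $u,u',u''\in F$ be
distinct, with median $m$ in the Cayley tree. The first letters $s,s',s''$ of
$m^{-1}u,m^{-1}u',m^{-1}u''$ are distinct, where the empty word is given the
letter $1$. Hence
\[\kappa(u,u',u'')=m\,c_X(a_s,a_{s'},a_{s''}).\]
This formula makes sense for distinct points of $F\cup\partial F$. With the
value zero on degenerate triples, it extends $\kappa$ to a bounded
alternating equivariant Borel cocycle on $F\cup\partial F$. The cocycle
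identity is checked by replacing boundary points by long prefixes.

The space $\partial F$ with its uniform measure is the Poisson boundary of the
simple random walk. Comparing the orbits of this measure and of the Dirac mass
at $1$ by the prism homotopy, we see that the restriction of $\kappa$ to
$(\partial F)^3$ corresponds to $\alpha\vert_F$ under (P3). It has norm one on
the open set of triples which begin with $s_1,s_2,s_3$. Thus
$\Vert\alpha\vert_F\Vert=1$. \qed

\bigskip

{\it Proof of Corollary D:} Since $\Gamma$ is countable, it has a nonzero class
with coefficients in a separable mixing unitary representation. Let $X$ be
the associated space, let $\mu$ be generating, and let
$\lambda=\psi_*\nu_\mu$ be the $\mu$-stationary measure. It has full support by
minimality. By Theorem B there is a non-empty open set
$N=N_1\times N_2\times N_3\subset X^3$ such that
$D=\{g\mid gN\cap N\neq\emptyset\}$ is finite.

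Assume that the fixed point set $A$ of some $a\in\Gamma$ has positive measure.
By (P1) there are $g_n$ with $\lambda(g_nA)\to1$. For each $k\in\Gamma$ we then
have $\lambda(kg_nA)\to1$. For large $n$ the set $kg_nA$ meets $N_1,N_2,N_3$,
and so $kg_nag_n^{-1}k^{-1}\in D$. Taking $k=1$ and passing to a subsequence,
we may assume that $g_nag_n^{-1}$ is constant. Then the conjugacy class of $a$
is contained in $D$, and hence $a=1$. So the action on $(X,\lambda)$ is
essentially free.

The last assertion now follows by the argument of \cite{HK}, which we recall.
A $\mu$-stationary state on $C_r^*(\Gamma)$ extends to a $\mu$-stationary state
$\varphi$ on $C(X)\rtimes_r\Gamma$, by the Markov--Kakutani theorem. By (P2),
$\varphi$ is the average of the limit states $\varphi_\xi$. The restriction of
$\varphi_\xi$ to $C(X)$ is evaluation at $x=\psi(\xi)$, so $C(X)$ lies in the
multiplicative domain of $\varphi_\xi$. Let $g\neq1$, with corresponding
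unitary $u_g$. Almost surely $gx\neq x$, so there is $f\in C(X)$ with $f(x)=1$
and $fu_gf=0$. Then $\varphi_\xi(u_g)=\varphi_\xi(fu_gf)=0$. Hence
$\varphi(u_g)=0$, and the given state is the canonical trace. \qed

\end{document}
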